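# Regular and chaotic bifurcations induced by diffusion near a homoclinic loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-component reaction–diffusion system whose kinetics has an attracting homoclinic loop, at diffusion coefficients for which the saddle has a neutral nonhomogeneous mode. Lin showed that a twist coefficient $c^*$ decides whether simple or double periodic patterns appear. We show that $c^*$ and one further integral $b^*$ decide whether anything else appears. If $b^*(1-c^{*2})<0$, these patterns are the only nonhomogeneous periodic solutions near the loop, and there is no chaos. If $b^*(1-c^{*2})>0$, there are horseshoes, and stable periodic patterns with any number of rounds. The degenerate value $c^*=0$ is included. We also make Lin's existence threshold exact at $c^*=\pm1$. As an application, every convex loop produces chaos for diffusion coefficients whose ratio is arbitrarily close to one.

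## 1. Introduction

Let the planar system
$$U'=F(U,k),\qquad U\in\mathbb R^2,\ k\in\mathbb R,\tag{1.1}$$
have a solution $q(t)$ homoclinic to a saddle $E$ at $k=k_\infty$, and let a stable cycle $p(t,k)$ bifurcate from it for $k<k_\infty$. Adding diffusion gives
$$U_t=DU_{\xi\xi}+F(U,k),\quad 0<\xi<1,\qquad U_\xi(t,0)=U_\xi(t,1)=0,\tag{1.2}$$
with $D=\operatorname{diag}(d_1,d_2)$ positive. Solutions of (1.1) are the spatially homogeneous (SH) solutions of (1.2). The others are called spatially nonhomogeneous (SN).

On a curve $\Gamma$ in the $(d_1,d_2)$-plane, $E$ has a zero eigenvalue in the mode $\cos\pi\xi$. A perturbation in this direction, carried once around the loop by the linearized flow, returns multiplied by a number $c^*$. Lin [9] proved that crossing $\Gamma$ creates a pair of simple SN periodic solutions if $c^*>0$, and a symmetric double periodic solution if $c^*<0$. His theorem leaves a strip of parameters undecided when $c^*=\pm1$. At $c^*=0$ he excludes these two kinds of solutions in a narrow region. He leaves open the description of the full dynamics near the loop, and singles out the point $c^*=0$.

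We show that the full dynamics is governed by the sign of
$$\sigma=b^*(1-c^{*2}),$$
where $b^*$ is a second order Melnikov integral. It is positive when a small pattern pushes the returning solution to the inner side of the loop. For $\sigma<0$ we find the limit set of every solution that stays near the loop. For $\sigma>0$ a rescaled return map converges to $s\mapsto s-a\ln s$, with any prescribed $a>0$, and this yields horseshoes and stable solutions with many rounds. No gap between $E$'s unstable eigenvalue and its nonhomogeneous stable spectrum is assumed.

The closest mechanism known to us is that of Rucklidge and Knobloch [14]. In the three-dimensional reduction of the $O(2)$ Takens–Bogdanov normal form, they derived a truncated return map near the coincidence of a global connection with a pitchfork. Using return maps and numerical continuation, they found period doubling and chaos. Horseshoes near flip orbits of hyperbolic equilibria are also well known [4, 5]. Our passage estimates descend from the work of Chow and Lin [2], Deng [3] and Lin [10] on homoclinic orbits to nonhyperbolic equilibria.

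For reaction–diffusion systems, linear instability of nearly homoclinic oscillations is studied in [1, 13]; see also [11] for stability and [7] for recent Floquet criteria. Chaos has been observed numerically, for instance in [6, 12]. We know of no earlier proof of the criterion above or of its consequence for convex loops.

Some questions remain. Points with $\sigma=0$ are covered only in part. In the chaotic case we construct invariant sets, on thin open sets of parameters, but do not describe all solutions.

Coordinates are recalled in §2 and the results are stated in §3. In §4 we prove some lemmas, and in §5 we derive bifurcation equations valid for all solutions near the loop. The main proofs are in §6. Convex loops and an example are treated in §7.

## 2. Invariant manifolds and flat coordinates

We use the phase space $D_A(\theta+1)\subset[H^2(0,1)]^2$ of [9]. Solutions depend smoothly on their initial values and on $\mu=(d_1,d_2,k)$ [9, Theorem 2.1]. By rescaling time, they also depend smoothly on $t>0$. The semiflow commutes with the reflection $(RU)(\xi)=U(1-\xi)$.

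Fix $\mu_0$ with $k=k_\infty$ and $(d_1,d_2)\in\Gamma$. Under the hypotheses of §3, the linearization at $E$ has a simple eigenvalue $\lambda_+>0$ in the constant mode and a simple zero eigenvalue in the mode $\cos\pi\xi$. The rest of its spectrum is stable [9, Theorem 3.1]. Let $\lambda=\lambda(\mu)$ and $m=m(\mu)$ be the continuations of these two eigenvalues.

Split the stable space as $Y=Y_0\oplus Y_e\oplus Y_o$. Here $Y_0\cong\mathbb R$ consists of constants, $Y_e$ of the even modes $n\ge2$, and $Y_o$ of odd modes.

**Theorem 2.1** ([9, Theorems 2.5–2.7]). *Near $E$ there are coordinates $(x,y,z)\in\mathbb R\times Y\times\mathbb R$, tangent to the spectral splitting at $\mu_0$ and of any prescribed finite smoothness in $(U,\mu)$, with these properties.*

1. *The sets $\{x=0\}$ and $\{y=0\}$ are locally invariant. On both of them*
$$z'=z\gamma(z^2,\mu),\qquad \gamma(w,\mu)=m-\hat cw+O(w^2).\tag{2.1}$$
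2. *$R$ acts by $(x,y,z)\mapsto(x,Ry,-z)$.*
3. *The SH functions form the plane $\{y\in Y_0,\ z=0\}$.*

Let $\Phi_t$ be the flow of (2.1). After a change of $x$ alone, $x'=\lambda x$ on the $x$-axis, and $q$ leaves $E$ along $x>0$. We take a section $\Sigma=\{x=\bar x\}$ with $q(0)\in\Sigma$, and a time $t_1$ at which $q$ has reentered the chart. The time-$t_1$ map on $\Sigma$ is the *outer map*, written $(y,z)\mapsto(\hat x,\hat y,\hat z)$.

## 3. Assumptions and main results

The hypotheses are those of [9].

- **H₁)** $F$ is $C^\infty$.
- **H₂)** At $k=k_\infty$, (1.1) has a solution $q$ homoclinic to $E$.
- **H₃)** $J=D_UF(E,k_\infty)$ has eigenvalues $-\lambda_-<0<\lambda_+$, with $\lambda_+<\lambda_-$.

Let $\Psi$ be the bounded solution of $\Psi'=-D_UF(q,k_\infty)^T\Psi$ with
$$\lim_{t\to+\infty}e^{2\lambda_+t}\,\Psi(t)\cdot(q(-t)-E)=-1.\tag{3.1}$$

- **H₄)** $\int_{\mathbb R}\Psi\cdot\partial_kF(q,k_\infty)\,dt>0$.
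- **H₅)** $\hat c>0$ at $\mu_0$.

The curve $\Gamma$ is given by $\det(J-\pi^2D)=0$. Let $\ell$ be a coordinate along it. Then $(\ell,m,k)$ are coordinates near $\mu_0=(\ell_0,0,k_\infty)$. Note that $m$ is the eigenvalue at the current value of $k$.

On $\Gamma$, let $\phi$ be the solution of
$$\phi'=(D_UF(q(t),k_\infty)-\pi^2D)\phi\tag{3.2}$$
that tends to a unit null vector $\phi_c$ of $J-\pi^2D$ as $t\to-\infty$. Define continuous functions of $\ell$ by
$$\phi(+\infty)=c^*\phi_c,\qquad b^*=-\int_{\mathbb R}\Psi\cdot D_U^2F(q,k_\infty)(\phi,\phi)\,dt,\qquad \sigma=b^*(1-c^{*2}).$$

Let $\mathcal N$ denote a neighborhood of the loop $q(\mathbb R)\cup\{E\}$ in phase space. Let $P$ be the return map on $\Sigma/R$, that is, with reflected points identified. A periodic solution has *$N$ rounds* if it gives an orbit of $P$ of least period $N$.

One-round solutions are exactly those considered by Lin. If $T$ is the return time, they are either *simple*, $U(t+T)=U(t)$, or *symmetric double*, $U(t+T)=RU(t)$.

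**Theorem 3.1.** *Assume H₁–H₅ and $\sigma(\ell_0)<0$. There is a neighborhood $\mathcal N$ such that the following holds for all $\mu$ near $\mu_0$.*

1. *Up to reflection, $\mathcal N$ contains at most one SN periodic orbit, and it has one round.*
2. *Every solution that stays in $\mathcal N$ for $t\ge0$ converges to an equilibrium, to $p(\cdot,k)$, to an orbit as in 1, or to a cycle of equilibria and connecting orbits that meets $\Sigma/R$ in one point.*

*In particular, every compact invariant set in $\mathcal N$ has zero topological entropy.*

Let $\Omega_N$ be the shift on two-sided sequences of 0's and 1's that contain no $N+1$ consecutive 1's. Its entropy is positive, and tends to $\ln2$ as $N\to\infty$.

**Theorem 3.2.** *Assume H₁–H₄, and let $\ell_0$ lie in the closure of $\{\sigma>0\}$. For every $\mathcal N$ and every $N\ge1$, each of the following holds on an open set of parameters whose closure contains $\mu_0$.*

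1. *$P$ has a hyperbolic set conjugate to $\Omega_N$, formed by SN solutions lying in $\mathcal N$.*
2. *$\mathcal N$ contains an orbitally asymptotically stable SN periodic solution with $N$ rounds.*

At a degenerate point $c^*=0$, the alternative is thus decided by the sign of $b^*$.

The next result removes the undecided strip from [9, Theorem 3.4(ii), (iv)]. Let $M(T,\ell,m)$ be the Floquet multiplier of largest modulus, for $R$-odd perturbations, of the SH solution of period $T$.

**Theorem 3.3.** *Assume H₁–H₅ and $c^*(\ell_0)\ne0$. Let $\mathcal N$ be small, $T$ large and $(\ell,m)$ near $(\ell_0,0)$. Then $M=(c^*(\ell_0)+o(1))e^{mT}$. Consider one-round SN orbits in $\mathcal N$ with return time $T$, with $k$ free to vary near $k_\infty$.*

*There is none if $|M|\le1$. If $|M|>1$, there is exactly one up to reflection, at exactly one $k$. It is simple if $c^*>0$ and symmetric double if $c^*<0$.*

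**Theorem 3.4.** *Assume H₁–H₄, and suppose that the loop bounds a convex region of $\mathbb R^2$. Then $c^*=0$ and $b^*>0$ at the point $d_1=d_2=\lambda_+/\pi^2$ of $\Gamma$. Hence both conclusions of Theorem 3.2 hold with $d_1/d_2$ arbitrarily close to 1.*

## 4. Some lemmas

The letter $\tau$ denotes the time of a passage near $E$. We write $O_*(\cdot)$ for an estimate that also holds for derivatives, in all variables including $\tau$ and $\mu$, up to a fixed large order.

The exponent $\alpha\in(0,\lambda_+/2)$ is fixed by the spectrum. The exponent $\beta>0$ is as small as we please, at the cost of a smaller chart. Finitely many times we add a multiple of $\beta$ to $\beta$, or subtract one from $\alpha$, without changing notation.

Once the chart is fixed, $o(1)$ means a quantity made arbitrarily small by shrinking $\mathcal N$ and the neighborhood of $\mu_0$. Shrinking $\mathcal N$ makes all passage times large.

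**Lemma 4.1.** *Let $\tau$ be large, let $y$ lie in the chart, and let $Z=\max_{0\le t\le\tau}|\Phi_t(z)|$ be small. There is a unique $x=X(\tau,y,z,\mu)>0$ for which the solution from $(x,y,z)$ reaches $\Sigma$ at time $\tau$. It arrives at a point $(\bar x,\bar y,\bar z)$, and*
$$\ln X=-\lambda\tau+O(1+\tau Z),\qquad \partial_\tau\ln X=-\lambda+O(Z+e^{-\alpha\tau}),\qquad \ln X=O_*(e^{\beta\tau}),\tag{4.1}$$
$$\bar y=O_*(e^{-\alpha\tau}),\qquad \bar z=\Phi_\tau(z)+O_*(e^{-\alpha\tau}).\tag{4.2}$$
*On the SH plane, $\bar y=O_*(e^{-(\lambda+\alpha)\tau})$.*

*Proof.* By Theorem 2.1 the time-one map has the form
$$x_1=xe^{L},\qquad y_1=By,\qquad z_1=\Phi_1(z)+x\,Wy,$$
where $L,B,W$ are smooth functions of $(x,y,z,\mu)$ and $L=\lambda+O(|y|+|z|)$. For small $\alpha$ and an adapted norm, $\|B\|\le e^{-2\alpha}$. By H₃, $|B|\le e^{-\lambda-2\alpha}$ on the SH plane.

Use $\tilde x=\ln x$ as a coordinate. In the variables $(\tilde x,y,z,\mu)$ the map has bounded derivatives. Its Jacobian is triangular up to entries of the size of the chart, with diagonal blocks of norm at most 1. Giving $\tilde x$ a small weight, we obtain a norm in which the Jacobian is at most $e^\beta$. Hence the derivatives of the $n$th iterate are $O(e^{\beta n})$.

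Let $n_0$ be an index for which $x_{n_0}$ is between one and three time units from $\Sigma$. Then $x_n\le Ce^{-2\alpha(n_0-n)}$ for $n\le n_0$. From $y_n=B_{n-1}\cdots B_0y$ we get
$$y_n=O_*(e^{-\alpha n}),\qquad x_ny_n=O_*(e^{-\alpha n_0}),$$
with the faster rate for $y_n$ on the SH plane. The identity
$$z_n-\Phi_n(z)=\sum_{i<n}\big[\Phi_{n-i-1}(z_{i+1})-\Phi_{n-i-1}(\Phi_1(z_i))\big]$$
then gives $z_n-\Phi_n(z)=O_*(e^{-\alpha n_0})$. By induction this also keeps the orbit in the chart.

In particular $\partial_{\tilde x}z_n=O(e^{-\alpha n_0})$. The sequence $\partial_{\tilde x}y_n$ obeys a contracting recursion with forcing $O(e^{-\alpha n_0})$, so it has the same bound. Also $x_n\partial_xL=O(x_n(|y_n|+|z_n|))$. Therefore
$$\partial_{\tilde x}\tilde x_{n_0}=1+O(Z+e^{-\alpha n_0}),\qquad \tilde x_{n_0}=\tilde x+\lambda n_0+O(1+n_0Z).$$
The remaining flight to $\Sigma$ is smooth and has the same flat form. So $\partial_{\tilde x}\tau=-\lambda^{-1}+O(Z+e^{-\alpha\tau})$, and solving for $\tilde x$ proves the lemma. ∎

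Let $\omega(t)$ solve $\omega'=2\omega\gamma(\omega)$ with $\omega(0)=w$. Put
$$S(\tau,w)=\int_0^\tau\gamma(\omega)\,dt,\qquad \Pi(\tau,w)=\exp\int_0^\tau2\omega\gamma'(\omega)\,dt,$$
so that $\Phi_\tau(z)=ze^{S(\tau,z^2)}$.

**Lemma 4.2.** *While $\omega$ remains small, $|S|\le\beta\tau$, $S=m\tau+wO_*(e^{\beta\tau})$, and*
$$\partial_\tau S=\gamma(w)\Pi,\qquad 1+2w\partial_wS=\Pi.$$
*Under H₅ we also have $S\le m\tau$ and $e^{-\beta\tau}\le\Pi\le1$. In that case, for $\tau\ge t$, the derivative $\partial_\tau S(\tau,w)$ has the sign of $S(t,w)$, and*
$$|\partial_\tau S(\tau,w)|\ge|S(t,w)|\,e^{-\beta\tau}/\tau.\tag{4.3}$$

*Proof.* Both $\gamma(\omega)$ and $\partial\ln\omega/\partial\ln w$ solve $r'=2\omega\gamma'(\omega)r$. This gives the identities. The bounds follow from Gronwall's inequality and, under H₅, from $\gamma'<0$. Finally, $S(t,w)=\gamma(w)\int_0^t\Pi$ gives the sign and (4.3). ∎

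**Lemma 4.3.** *The zeros of $c^*$ on $\Gamma$ are isolated.*

*Proof.* Put $\delta_i=\pi^2d_i-J_{ii}$. Then $\Gamma$ lies in the set
$$\{\delta_1\delta_2=J_{12}J_{21},\ \delta_1+\delta_2>0\}.$$
Each component of this set is an analytic curve along which one $\delta_i$, say $\delta_1$, tends to $+\infty$ while the other tends to 0.

Equation (3.2) makes sense on the whole component, even where some $d_i\le0$. Its coefficients converge exponentially to a matrix with eigenvalues $0$ and $-\delta_1-\delta_2$. So $c^*$ is analytic on the component, and it suffices to show that $c^*\ne0$ for large $\delta_1$.

For large $\delta_1$ the cone $|\phi_1|\le|\phi_2|$ is forward invariant under (3.2). It contains $\phi_c$ in its interior and does not contain the stable eigenvector. If $c^*$ were zero, the direction of $\phi(t)$ would converge to that eigenvector, which is impossible. ∎

**Lemma 4.4.** *Let $f_a(s)=s-a\ln s$ for $s>0$, and let $N\ge1$.*

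1. *For $a\ge2^{N+2}+2$, $f_a$ has a compact expanding set conjugate to the one-sided version of $\Omega_N$.*
2. *For some $a\in[1,e)$, the critical point $s=a$ has least period $N$.*

*Proof.* 1. Both $f_a(2)$ and $f_a(2a)$ are negative. So $f_a$ has inverse branches $\psi_0:[0,\infty)\to(0,2)$ and $\psi_1:[0,\infty)\to(2a,\infty)$, with Lipschitz constants $2^{-N-1}$ and $2$. Any admissible composition of $N+1$ branches contracts by at least $1/2$. Each admissible sequence therefore determines one point, and these points lie in $[\psi_0\psi_1^N(2),\psi_1^N(2)]$.

2. For $N=1$ take $a=1$. For $N\ge2$ and $1<a<e$, let $\psi$ be the inverse of $f_a|_{[a,\infty)}$. Then $\psi(s)>s$ for $s\ge a$.

As $a\downarrow1$, we have $f_a^2(a)=1+O((a-1)^2)<a\le\psi^{N-2}(a)$. As $a\uparrow e$, we have $f_a(a)\downarrow0$, so $f_a^2(a)\to\infty$ while $\psi^{N-2}(a)$ stays bounded. Hence $f_a^2(a)=\psi^{N-2}(a)$ for some $a$. Since $f_a(a)<1$, the resulting periodic orbit has $N$ distinct points. ∎

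## 5. Bifurcation equations for all solutions near the loop

Put $\kappa=\hat x(0,0,\mu)$. It vanishes at $k=k_\infty$, and $\partial_k\kappa\ne0$ by H₄ [9, Lemma 5.2]. We use $(\ell,m,\kappa)$ as parameters.

Write $y=h+y_e+y_o$ according to the splitting of $Y$. On $\Sigma\cap\{z\ne0\}$ introduce
$$w=z^2,\qquad \eta=(y_e/z^2,\ y_o/z),\qquad \zeta=(h,\eta).$$
These are coordinates on the quotient by $R$. For fixed $\zeta$, an $R$-invariant smooth function is even in $z$. It is therefore smooth in $w\ge0$, with bounds given by its $z$-derivatives of twice the order. Likewise an $R$-odd function is $z$ times such a function. The set $w=0$ corresponds to the SH plane, whatever the value of $\eta$.

The outer map consequently satisfies
$$\hat x=\kappa+h\,a_1(h,\mu)+w\,b(w,\zeta,\mu),\qquad \hat z=z\,c(w,\zeta,\mu).\tag{5.1}$$
Set $b_0=b(0,0,\mu_0)$ and $c_\mu=c(0,0,\mu)$. From now on $b^*$ and $c^*$ are evaluated at $\ell_0$.

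**Lemma 5.1.** *We have $c_{\mu_0}=c^*$, and $b_0$ is a positive multiple of $b^*$.*

The first assertion is [9, Lemma 6.1]. The second is proved in §7.

Now compose Lemma 4.1 with the outer map. The passage time is determined by
$$X(\tau,w,\zeta,\mu)=\hat x(w,\zeta,\mu),\tag{5.2}$$
and both sides have $\eta$-derivative $O(w)$. By parity and the invariance of the SH plane,
$$\bar z=z\big(ce^{S(\tau,wc^2)}+O_*(e^{-\alpha\tau})\big),\qquad \bar y_e=wO_*(e^{-\alpha\tau}),\qquad \bar y_o=zO_*(e^{-\alpha\tau}),$$
$$\bar h=O_*(e^{-(\lambda+\alpha)\tau})+wO_*(e^{-\alpha\tau}).\tag{5.3}$$
The first term in (5.3) depends only on $(\tau,h,\mu)$. Wherever $1/c=O(e^{\beta\tau})$, the ratio $\bar z/z$ has the sign of $c$, and
$$\bar w=we^{2g},\qquad g=\ln|c|+S(\tau,wc^2)+O_*(e^{-\alpha\tau}),\qquad \bar\eta=O_*(e^{-\alpha\tau}).\tag{5.4}$$
Equations (5.2)–(5.4) describe $P$. With $Q=|y_o|^2+|y_e|$, the same parity argument gives, on all of $\Sigma\cap\mathcal N$,
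$$\bar Q+|\bar h|\le Ce^{-\alpha\tau}(X+Q+z^2),\qquad \bar Q\le Ce^{-\alpha\tau}(Q+z^2),$$
$$|\bar y_o|+|\bar z-\Phi_\tau(\hat z)|\le Ce^{-\alpha\tau}(|y_o|+|z|).\tag{5.5}$$

For the rest of this section assume H₅. Consider a solution that stays in $\mathcal N$ and crosses $\Sigma$ at points $(y_j,z_j)$, $j\ge0$. Let $x_j=\hat x(y_j,z_j)>0$, and let $\tau_j$ be the time of the passage that follows. Say that the solution *homogenizes* if $Q_j+z_j^2\to0$.

**Lemma 5.2.** *Let $c^*=0$ and $b^*<0$. If the solution does not homogenize, then $\kappa>0$ and, for large $j$,*
$$x_j+|b_0|z_j^2=\kappa(1+o(1)),\qquad \tau_j\ge\tfrac1{2\lambda}\ln\tfrac1\kappa,\qquad |h_j|+Q_j\le C\kappa^{1+\alpha/(2\lambda)}.\tag{5.6}$$

*Proof.* Put $A_j=|h_j|+Q_j$. By parity,
$$x_j=\kappa+(b_0+o(1))z_j^2+O(A_j+|z_j|\sqrt{A_j}).$$
Hence $x_j+\frac12|b_0|z_j^2\le\kappa+CA_j$, and (5.5) gives $A_{j+1}\le Ce^{-\alpha\tau_j}(\max(\kappa,0)+A_j)$.

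If $\kappa\le0$, then $A_j$ and $z_j$ tend to zero. If $\kappa>0$, then eventually $A_j=o(\kappa)$. The three assertions follow in turn, the second by (4.1). ∎

Fix $\beta_0>0$ equal to the initial value of $\beta$, so that $\beta_0\ll\alpha/\lambda$. Call $\mu$ *regular* in either of two cases:

- $c^*\ne0$;
- $c^*=0$, $b^*<0$, $\kappa>0$ and $|c_\mu|\ge\kappa^{\beta_0}$.

In the second case we only use points with $w+|h|\le C\kappa$ and $\tau\ge\frac1{2\lambda}\ln\frac1\kappa$, as Lemma 5.2 allows. In both cases, then,
$$1/c_\mu=O(e^{\beta\tau}),\qquad w+|h|=o(c_\mu).$$

**Lemma 5.3.** *Let $\mu$ be regular, and suppose that the solution does not homogenize. Then for large $j$ we have $z_j\ne0$, $\eta_j=o(c_\mu)$, and (5.4) applies. Moreover*
$$x_j=\kappa+b_0w_j+o(K_j),\qquad\text{where } K_j=|\kappa|+w_j.\tag{5.7}$$

*Proof.* Fix a small $\epsilon$. On the set $\{z\ne0,\ |\eta|\le\epsilon|c_\mu|\}$ we have $|c|\ge|c_\mu|/2$. So (5.4) applies there and gives $\bar\eta=o(c_\mu)$. In particular this set is forward invariant.

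Outside it, $z^2\le CQ/c_\mu^2$, so $\bar Q\le Q/2$ by (5.5). A solution that never enters the set therefore homogenizes.

Inside it, $|h_{j+1}|\le Ce^{-\alpha\tau_j}(K_j+|h_j|)$ and $K_{j+1}\ge C^{-1}e^{-\beta\tau_j}K_j$. Thus
$$|h_{j+1}|/K_{j+1}\le o(1)\,(1+|h_j|/K_j).$$
Eventually $h_j=o(K_j)$, and (5.7) follows from (5.1). ∎

## 6. Proof of the main results

For $\sigma<0$ the idea is that a change in $w$ alters the next passage time in a way that reinforces the change. The amplitudes $w_j$ should therefore be monotone. We first dispose of solutions whose amplitude changes quickly.

In the next two lemmas, H₅ holds, $\sigma<0$, $\mu$ is regular, and the solution satisfies the conclusions of Lemma 5.3 for all $j$. Put
$$g_j=\tfrac12\ln(w_{j+1}/w_j),\qquad \delta=\tfrac1{10}\min(1,|\ln|c^*||),$$
with $\delta=1/10$ if $c^*=0$.

**Lemma 6.1.** *Either $w_j\to0$, or $|g_j|<\delta$ for all $j$.*

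*Proof.* Let $\Lambda(K)=\ln|c_\mu|+(m/\lambda)\ln(1/K)$. If $\lambda\tau_j\le2\ln(1/K_j)$, then $\tau_jZ=o(1)$ in (4.1), so $\lambda\tau_j=\ln(1/x_j)+O(1)$. Since $x_j\le CK_j$, in all cases
$$\lambda\tau_j\ge\ln(1/K_j)-C.\tag{6.1}$$
Call passage $j$ *direct* if $x_j\ge\delta_1K_j$, where $\delta_1>0$ is a small fixed constant. We use three facts.

(a) If passage $j$ is direct, then $g_j=\Lambda(K_j)+o(1)$. This follows from (4.1), (5.4) and Lemma 4.2.

(b) If $m\le0$, then $g_j\le\Lambda(K_j)+o(1)$. This follows from (6.1) and $S\le m\tau$.

(c) If some $i$ satisfies $b_0(w_j-w_i)>0$ and $|\ln(w_j/w_i)|\ge2\delta$, then passage $j$ is direct. This follows from (5.7) and $x_i>0$.

*Case $b_0>0$, $|c^*|>1$.* Suppose $g_j\ge\delta$. Then $\Lambda(K)\ge\delta-o(1)$ for all small $K\ge K_j$. This is clear if $m\ge0$, and follows from (b) if $m<0$. By (c), (a) and induction, every later passage is direct and has $g_i\ge\delta/2$. So $w_i$ is unbounded, which is impossible.

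Suppose $g_j\le-\delta$. Then passage $j$ is direct by (c), so $\Lambda(K_j)\le-\delta+o(1)$. This forces $m<0$. By (b) and induction, $g_i\le-\delta/2$ for all $i>j$, and $w_i\to0$.

*Case $b_0<0$, $|c^*|<1$.* Now $\kappa>0$ and $K_j\asymp\kappa$. If $\Lambda(\kappa)\ge-\delta/2$, then $m\ge1/(C\ln(1/\kappa))\gg\kappa$. So $S(\tau,w_ic^2)$ increases with $\tau$, and (6.1) gives
$$g_i\ge\Lambda(\kappa)-o(1)\quad\text{for every }i.\tag{6.2}$$

Suppose $g_j\ge\delta$. Then passage $j$ is direct and $\Lambda(\kappa)\ge\delta-o(1)$. By (6.2), $w_i$ is unbounded, which is impossible.

Suppose $g_j\le-\delta$. Then (6.2) fails, so $\Lambda(\kappa)<-\delta/2$. By (c), (a) and induction, all later passages are direct and have $g_i\le-\delta/4$. Hence $w_i\to0$. ∎

**Lemma 6.2.** *If $|g_j|<\delta$ for all $j$, then either $w_j\to0$, or $(w_j,\zeta_j)$ converges to a point with $w>0$.*

*Proof.* Put
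$$V_j=\frac{|\eta_{j+1}-\eta_j|+|h_{j+1}-h_j|/w_j}{|c_\mu|},\qquad t=\min(\tau_j,\tau_{j+1}).$$
Join $(\tau_j,w_j,\zeta_j)$ to $(\tau_{j+1},w_{j+1},\zeta_{j+1})$ by two segments. On one, $\tau=t$ and $(\ln w,\zeta)$ varies linearly. On the other, $\tau$ varies and $(w,\zeta)$ is fixed at the endpoint with the longer passage.

Let $\Pi_j\in[e^{-\beta t},1]$ be the mean of $\Pi$ over the first segment. Let $\chi_j$ and $I_j$ be the increments of $X$ and $g$ over the second, oriented from $\tau_j$ to $\tau_{j+1}$.

By Lemma 4.2, $|2w\partial_wS|\le1$. So $S$ is within $3\delta$ of $-\ln|c_\mu|$ on the first segment. By (4.3), on the second segment $\partial_\tau g$ has the sign of $1-c^{*2}$ and modulus at least $e^{-\beta\tau}$. Since $\partial_\tau X<0$,
$$\operatorname{sign}I_j=-\operatorname{sign}\big((1-c^{*2})\chi_j\big),\qquad |I_j|\ge\Big|\int_{\tau_j}^{\tau_{j+1}}e^{-\beta\tau}d\tau\Big|.\tag{6.3}$$

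Taking differences in (5.2)–(5.4) gives
$$\chi_j=(b_0+o(1))(w_{j+1}-w_j)+O(w_jV_j),\tag{6.4}$$
$$g_{j+1}=I_j+\Pi_j\big[(1+o(1))g_j+O(V_j)\big],\tag{6.5}$$
$$V_{j+1}\le o(1)\big[|I_j|+\Pi_j(|g_j|+V_j)\big].\tag{6.6}$$

For (6.5), write $\frac12\ln\bar w=\frac12\ln(wc^2)+S+O_*(e^{-\alpha\tau})$. The derivative of the first two terms with respect to $\frac12\ln(wc^2)$ is $\Pi$. The remainder is absorbed because $e^{-\alpha t}=o(\Pi_j)$.

For (6.6), the terms $O_*(e^{-\alpha\tau})$ contribute $o(|I_j|)$ on the second segment, by (6.3). They contribute $o(\Pi_j)(|g_j|+V_j)$ on the first. The remaining contribution comes from the first term of (5.3) on the second segment. It is $O(e^{-\alpha t}|\chi_j|)$ by (4.1), and is controlled by (6.4). The factor $1/|c_\mu|$ only changes $\alpha$ by a multiple of $\beta$.

Fix a small $\epsilon>0$, and suppose that $V_j\le\epsilon|g_j|$ for some $j$. By (6.4), $\chi_j$ has the sign of $b_0g_j$. By (6.3) and $\sigma<0$, $I_j$ then has the sign of $g_j$. So $g_{j+1}$ also has that sign, and
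$$|g_{j+1}|\ge|I_j|+\tfrac12\Pi_j|g_j|.$$
Now (6.6) gives $V_{j+1}\le\epsilon|g_{j+1}|$. By induction, $w_i$ is monotone for $i\ge j$. Either it tends to zero, or $\sum|g_i|$ and $\sum V_i$ converge.

Otherwise $|g_j|<V_j/\epsilon$ for all $j$. Estimating $I_j$ from (6.5) and inserting the result in (6.6) gives $V_{j+1}\le o(1)(V_j+V_{j+1})$. Both series again converge. ∎

**Proof of Theorem 3.1.** A solution in $\mathcal N$ that crosses $\Sigma$ only finitely often ends up in $\{x=0\}$, and converges to an equilibrium. For the other solutions we show that the crossing points converge in $\Sigma/R$. We also show that $P$ has at most one SN fixed point.

*Step 1: homogenizing solutions.* On the SH plane, extend the return map by $\bar h=0$ where $\hat x\le0$. By Lemma 4.1 the extension is a contraction. If a solution homogenizes, $h_j$ follows this contraction up to errors that tend to zero, so it converges. If $w_j\to0$ in Lemma 6.1 or 6.2, the solution homogenizes, because $\eta_j$ is bounded.

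*Step 2: regular parameters.* Convergence follows from Step 1 and Lemmas 5.3, 6.1 and 6.2.

For uniqueness, solve $\zeta=\bar\zeta$ by contraction, obtaining $\zeta(\tau,w)$, and put $\mathcal K(\tau,w)=\hat x-X$. Then
$$\partial_w\mathcal K=b_0+o(1),\qquad \partial_\tau\mathcal K=O(e^{-\alpha\tau}),\qquad \partial_\tau\mathcal K(\tau,0)=\lambda X(1+o(1))>0.$$
The set of $\tau$ with $b_0\mathcal K(\tau,0)<0$ is therefore an interval. Hence any two SN fixed points lie on one arc $w=w(\tau)>0$ of $\{\mathcal K=0\}$, with $w'=O(e^{-\alpha\tau})$.

Along this arc $dg/d\tau=\partial_\tau S+O(e^{-\alpha\tau})$. At a zero of $g$ we have $S=-\ln|c_\mu|+o(1)$. By (4.3), $dg/d\tau$ is then nonzero with the sign of $1-c^{*2}$. So $g$ has at most one zero on the arc.

*Step 3: the remaining parameters.* By Lemma 5.2 it remains to treat $c^*=0$, $b_0<0$, $\kappa>0$ and $|c_\mu|<\kappa^{\beta_0}$, with (5.6) in force. Here
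$$\hat z=O(\kappa^{\beta_0}|z|+|y_o|).$$
Call passage $j$ *short* if $e^{-\alpha\tau_j}\ge\kappa^{10}$, and put $n_j=|z_j|+\kappa^{-\beta_0}|y_{o,j}|$. By (5.6), $n_j=O(\sqrt\kappa)$.

For a short passage, $e^{m\tau_j}\le\kappa^{-o(1)}$, so (5.5) gives $n_{j+1}\le\kappa^{\beta_0/2}n_j$. Then $x_{j+1}=\kappa(1+o(1))$, and the next passage is short too. Thus one short passage implies $n_j\to0$, and by (5.5) the solution homogenizes.

Suppose that no passage is short. Then $|b_0|z_j^2=\kappa(1+o(1))$. Reflect the crossing points so that $z_j>0$, and put
$$\Delta_j=|y_{j+1}-y_j|+|z_{j+1}-z_j|,\qquad G_j=\Big|\int_{\tau_j}^{\tau_{j+1}}e^{-\alpha\tau}d\tau\Big|,\qquad t=\min(\tau_j,\tau_{j+1}).$$
We claim that
$$G_j+|y_{j+2}-y_{j+1}|\le C\kappa^5(\Delta_j+\Delta_{j+1}).\tag{6.7}$$
If $\Delta_j\ge e^{-\alpha t/2}$, this is immediate, since the left side is $O(e^{-\alpha t})$.

Let $\Delta_j<e^{-\alpha t/2}$. The value of $\hat z$ for the shorter passage has modulus at least $C^{-1}\sqrt\kappa\,e^{-\beta t}$, which is much larger than $\Delta_j$. So both values of $\hat z$ have the same sign, and the same reflection is applied after both passages. By (4.2),
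$$|y_{j+2}-y_{j+1}|\le C(G_j+e^{-\alpha t}\Delta_j).$$

Let $z_*$ be the value of $\hat z$ for the longer passage. Then $|\Phi_t(z_*)|\asymp\sqrt\kappa$, while $z_*=o(\sqrt\kappa)$. Thus $S(t,z_*^2)\ge1$. By (4.3), $|\partial_\tau\Phi_\tau(z_*)|\ge e^{-\alpha\tau/4}$ for $\tau\ge t$. Taking differences in (4.2) gives
$$\Delta_{j+1}\ge(e^{3\alpha t/4}-C)G_j-Ce^{\beta t}\Delta_j.$$
This proves (6.7).

Taking differences in (5.2) gives
$$\sqrt\kappa\,|z_{j+1}-z_j|\le C(|y_{j+1}-y_j|+G_j+\kappa^{10}\Delta_j).$$
Together with (6.7), this yields $\Delta_j\le\frac1{10}(\Delta_{j-1}+\Delta_{j+1})$. Since $\Delta_j$ is bounded, it decays geometrically, and the crossing points converge. The same estimates apply to the distance $\Delta$ between two SN fixed points. They give $\Delta\le\Delta/5$, so $\Delta=0$.

*Step 4: limit sets.* If the limit of the crossing points has $\hat x>0$, it is a fixed point of $P$. The solution then converges to $p(\cdot,k)$ or to a one-round SN orbit.

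If the limit has $\hat x=0$, then $\tau_j\to\infty$, so the limit has $y=0$. Its orbit lies in $\{y=0\}$ in the past and in $\{x=0\}$ in the future, and thus connects equilibria. The rest of the limit set consists of bounded orbits of (2.1).

This proves assertions 1 and 2. Every recurrent point is an equilibrium or is periodic. Poincaré recurrence and the variational principle give zero entropy. ∎

**Proof of Theorem 3.2.** The conclusion passes to limits of points $\ell_0$. By Lemma 4.3 we may therefore assume $\sigma(\ell_0)>0$ and $c^*\ne0$.

Fix $a>0$. Let $m$ be small with the sign of $1-c^{*2}$, which is also the sign of $b_0$. With $\mu^0=(\ell,m,\kappa)=(\ell_0,m,0)$ and $\lambda=\lambda(\mu^0)$, define
$$\tau_c=-\frac{\ln|c_{\mu^0}|}{m},\qquad x_c=X(\tau_c,0,0,\mu^0),\qquad \kappa=-\frac{a\lambda x_c}{2m}.\tag{6.8}$$
As $m\to0$ we have $\tau_c\to+\infty$ and $x_c\asymp e^{-\lambda\tau_c}$. We study $P$ at $\mu=(\ell_0,m,\kappa)$, which tends to $\mu_0$.

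Put $\epsilon=e^{-\alpha\tau_c/2}$ and introduce coordinates $(s,\tilde\zeta)$, with $\tilde\zeta=(\tilde h,\tilde\eta)$, by
$$\hat x=x_cs,\qquad h=x_c\epsilon\tilde h,\qquad \eta=\epsilon\tilde\eta.$$
Let $s$ range over a compact interval in $(0,\infty)$, and let $|\tilde\zeta|\le1$. Equation (5.1) determines $w$. It is positive because $-\kappa/b_0>0$, and $w\asymp x_c/|m|$. So $Z$ is exponentially small during the passage, and H₅ is not needed.

Write $\approx$ for equality up to terms that are exponentially small in $\tau_c$, in the $C^1$ norm of the new coordinates. Such terms remain exponentially small after division by powers of $m$. From (4.1), (5.2) and Lemma 4.2,
$$\tau\approx\tau_c-\lambda^{-1}\ln s,\qquad g\approx\ln|c_{\mu^0}|+m\tau\approx-(m/\lambda)\ln s.$$
By (5.3) and (5.4), the image of $\tilde\zeta$ is $\approx0$. Evaluating (5.1) at the image point gives
$$\bar s\approx\frac\kappa{x_c}+\Big(s-\frac\kappa{x_c}\Big)s^{-2m/\lambda}=s^{1-2m/\lambda}+\frac{a\lambda}{2m}\big(s^{-2m/\lambda}-1\big).$$
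Hence, as $m\to0$, $P$ converges in $C^1$ to
$$(s,\tilde\zeta)\mapsto(s-a\ln s,\ 0).$$

Choose $a$ as in Lemma 4.4(2). The limit map has a periodic orbit of least period $N$ with all multipliers zero. It persists as an attracting orbit of $P$, which proves assertion 2.

Next choose $a$ as in Lemma 4.4(1). The two-sided orbits $(s_j)$ in the expanding set are parametrized by $\Omega_N$. Along each of them the linearized orbit equation is the operator
$$(\delta s_j,\delta\tilde\zeta_j)\mapsto(\delta s_{j+1}-f_a'(s_j)\delta s_j,\ \delta\tilde\zeta_{j+1}).$$
It is invertible on bounded sequences, with a uniformly bounded inverse.

The contraction principle gives a unique nearby orbit of $P$ for each sequence, and the linearization along it stays uniformly invertible. The correspondence commutes with the shift. It is continuous, because the contraction also holds in norms with a small exponential weight in $j$. It is injective, because the two inverse branches have separated ranges. This gives the hyperbolic set in assertion 1.

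All these solutions have $w>0$, and they lie in $\mathcal N$ for small $m$. For each fixed small $m$, both constructions persist under small changes of $\mu$. ∎

**Proof of Theorem 3.3.** Put $\tau=T-t_1$. By Lemma 5.3, one-round SN orbits are the solutions of (5.2), $\zeta=\bar\zeta$ and $g=0$ with $w>0$.

Fix $(\tau,\ell,m)$. The first two equations determine $\zeta$ and $\kappa$ by contraction as functions of $w\in[0,w_0]$, with bounded derivatives. Let $\mathcal G(w)$ be the resulting value of $g$.

At $w=0$ we obtain the SH solution of period $T$. There $\eta$ specifies an invariant direction of the linearized return map on odd perturbations, with multiplier $\operatorname{sign}(c^*)e^{\mathcal G(0)}$. The map induced on the quotient by this direction is $O(e^{-\alpha\tau})$. Thus
$$M=\operatorname{sign}(c^*)e^{\mathcal G(0)}=(c^*+o(1))e^{mT}.$$

We show that $\mathcal G$ is strictly decreasing. Let $\omega(0)=wc^2$ and $r(t)=d\ln\omega(t)/dw$, so that $r(0)=w^{-1}+O(1)$. Since $\gamma(0,\mu)=m$ is fixed,
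$$r'=2\omega\,(\gamma'(\omega)r+O(1)).$$
Variation of constants gives $r(\tau)-r(0)=-(1+o(1))(1-\Pi)/w$. The left side equals $2\,dS/dw$.

We have $\omega(t)\ge w/C$ for $t\le1/(|m|+w)$. So H₅ gives
$$1-\Pi\ge C^{-1}w\min\{\tau,\,1/(|m|+w)\},$$
and therefore
$$\mathcal G'(w)\le C-C^{-1}\min\{\tau,\,1/(|m|+w)\}<0.$$

For each fixed small $w>0$, $\omega(\tau)\to0$ as $\tau\to\infty$ and $m\to0$. Hence $\mathcal G(w)<0$ for large $T$ and small $m$. It follows that $\mathcal G$ has a positive zero exactly when $|M|>1$. This zero is unique, and it is so small that the orbit lies in $\mathcal N$. Its symmetry type is given by the sign of $\bar z/z$, which is the sign of $c^*$. ∎

## 7. Convex loops and a quadratic model

In this section $\lambda=\lambda_+$ and $k=k_\infty$.

**Proof of Theorem 3.4.** If $\pi^2D=\lambda I$, then $\phi$ is a constant multiple of $e^{-\lambda t}q'(t)$. This tends to zero as $t\to+\infty$, so $c^*=0$.

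Differentiating $q'=F(q)$ twice gives
$$(\Psi\cdot q'')'=\Psi\cdot D_U^2F(q)(q',q').$$
The function $e^{-2\lambda t}\Psi\cdot q''$ vanishes at $+\infty$. It is $O(e^{(\lambda_--\lambda)t})$ at $-\infty$, so it vanishes there too. Integration by parts gives
$$b^*=-C\int_{\mathbb R}e^{-2\lambda t}\,\Psi(t)\cdot q''(t)\,dt,\qquad C>0.$$
The vector $\Psi$ is normal to the loop, and by (3.1) it points out of the convex region. So $\Psi\cdot q''\le0$. This function is not identically zero, since the loop is not a segment. Therefore $b^*>0$. ∎

**Example.** The following field is of the type used by Sandstede [15]:
$$F_0(u,v)=\big(-u+2v+u^2,\ \ 2u-v-3u^2+\tfrac32uv\big).$$
The origin has eigenvalues $1$ and $-3$. The function $H=u^2(1-u)-v^2$ satisfies $H'=(3u-2)H$. The curve $H=0$, $0<u\le1$, contains no equilibrium, so it is a homoclinic orbit. It bounds a convex region, because $u\sqrt{1-u}$ is concave.

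Let $F=F_0+kF_0^\perp$, where $\perp$ is rotation through a right angle. Then $\Psi\cdot\partial_kF$ has one sign, and H₄ holds for one of the two directions of rotation. This quadratic reaction–diffusion system therefore has horseshoes, and stable patterns with any number of rounds, at parameters arbitrarily close to $(d_1,d_2,k)=(\pi^{-2},\pi^{-2},0)$.

**Remark.** Both signs of $\sigma$ occur. If $c^*\ne0,\pm1$, then $\phi$ has the same direction at $\pm\infty$ while $q'$ does not. So the two are independent at some $t_0$. Add to $F$ a term supported near $q(t_0)$ that vanishes to second order on the loop. This preserves the hypotheses and $c^*$, and it can give $b^*$ any value.

It remains to identify $b_0$.

**Proof of Lemma 5.1.** At $\mu_0$, let $U(t,z)$ be the solution through $(\bar x,0,z)$, continued backward in $\{y=0\}$. All $z$-derivatives below are taken at $z=0$. As in the proof of [9, Lemma 6.1], $\partial_zU$ is a nonzero multiple of $\phi(t)\cos\pi\xi$.

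The spatial mean $V(t)$ of $\partial_z^2U$ satisfies
$$V'=D_UF(q)V+C_1D_U^2F(q)(\phi,\phi),\qquad C_1>0.$$
On $\{y=0\}$ we have $\partial_z\Phi_t=1$ and $\partial_z^2\Phi_t=0$, and the $x$-component decays exponentially in backward time. So $V$ is bounded as $t\to-\infty$. Consequently
$$\Psi(t)\cdot V(t)\to-C_1b^*\quad\text{as }t\to+\infty.$$

Now let $(x_n,y_n,z_n)$ be the coordinates of $U(t_1+n,z)$, and use the time-one map from Lemma 4.1. Since $x_0=b_0z^2+O(z^4)$,
$$\partial_z^2x_n=(C_2b_0+o(1))e^{\lambda n}\quad\text{as }n\to\infty,\qquad C_2>0.$$
By parity, $\partial_z^2z_n=0$. The sequence $\partial_z^2y_n$ obeys a contracting recursion with forcing $O(1+e^{(\lambda-\alpha)n})$, so it is $o(e^{\lambda n})$. The first derivatives are bounded.

Hence $e^{-\lambda n}V(t_1+n)$ converges to $C_2b_0$ times a vector pointing along the outgoing branch of $q$. By (3.1), $\Psi\cdot V\to-C_3b_0$ with $C_3>0$. Thus $b_0=(C_1/C_3)\,b^*$. ∎
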